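\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Towers, solvable groups, and topological orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a free minimal action of a virtually solvable group on the Cantor set is orbit equivalent to a $\Zb$-action whenever it factors onto a free odometer. This confirms Skau's conjecture for the odometers of these groups and for the generic free minimal action of every finitely generated metabelian or amenable linear group. Groups of infinite asymptotic dimension, such as $\Zb\wr\Zb$, are included. The main tool is an extension theorem for a continuous form of hyperfiniteness. We also construct a finitely generated solvable group for which the uniform bounds available in finite tower dimension fail for every free action. The conjecture for arbitrary free actions of solvable groups remains open.
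\end{abstract}

\maketitle

\section{Introduction}

The orbit structure of free ergodic probability-measure-preserving actions of countably infinite amenable groups is settled by theorems of Dye \cite{Dye} and Ornstein--Weiss \cite{OW}:
\begin{enumerate}
\item any two such actions of $\Zb$ are orbit equivalent,
\item every such action is orbit equivalent to an action of $\Zb$.
\end{enumerate}
For minimal actions on the Cantor set one asks for a homeomorphism that carries orbits onto orbits. The counterpart of (i) is the theorem of Giordano, Putnam, and Skau that minimal $\Zb$-actions are classified by their invariant measures \cite{GPS95}. The counterpart of (ii) is a conjecture of Skau (see \cite{Sug}): every free minimal action of a countable amenable group on the Cantor set is orbit equivalent to a $\Zb$-action. Giordano, Matui, Putnam, and Skau proved it for $\Zb^d$ \cite{GMPS10}.

The towers in the Ornstein--Weiss proof have a topological analogue in Kerr's almost finiteness \cite{Ker}. This is now known for all free actions on the Cantor set, by Kerr and Naryshkin for elementary amenable groups \cite{KN} and by Glasner and Liu for all amenable groups \cite{GL}. However, almost finiteness controls the boundaries of towers only in measure, while an orbit equivalence must account for every orbit. One needs a sequence of tower decompositions in which each pair of points of an orbit is separated only finitely often. We call this \emph{continuous hyperfiniteness}.

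Such sequences were built, for the purpose of Weiss's question on Borel hyperfiniteness \cite{Wei}, by Gao and Jackson for abelian groups \cite{GJ} and by Schneider and Seward for locally nilpotent groups \cite{SS}. Conley, Jackson, Marks, Seward, and Tucker-Drob then proved Borel hyperfiniteness for increasing unions of actions of finite dimension, and showed that free actions of polycyclic groups are finite-dimensional \cite{CJMST}. See \cite{GMRS} for an approach through dimension growth. As Kerr points out, every free action of a group of infinite asymptotic dimension has infinite tower dimension (Proposition~4.8 of \cite{Ker}). This already happens for the metabelian group $\Zb\wr\Zb$.

Our aim is to obtain orbit equivalence theorems with no restriction on the dimension of the group. Let $G$ be a countably infinite virtually solvable group. We prove the following in Section~\ref{S-solvable}.
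\begin{enumerate}
\item[(iii)] Every free minimal action of $G$ on the Cantor set that factors onto a free odometer is orbit equivalent to a $\Zb$-action.
\item[(iv)] If $G$ is finitely generated and residually finite, then the generic free minimal action of $G$ on the Cantor set is orbit equivalent to a $\Zb$-action.
\item[(v)] Every free minimal action of $G$ on the Cantor set is a factor of a free minimal action that is orbit equivalent to a $\Zb$-action.
\item[(vi)] If $G$ is a subgroup of a Polish group, then its coset equivalence relation is Borel hyperfinite.
\end{enumerate}
By (iii), the free odometers of all virtually solvable groups are classified up to orbit equivalence by a supernatural number. Statement (iv) covers all finitely generated metabelian groups and all finitely generated amenable linear groups. It can be compared with the genericity of almost finiteness \cite{CJKMST}, and with the genericity of Borel hyperfiniteness for groups of locally finite asymptotic dimension \cite{IS}.

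These results rest on Theorem~\ref{T-extension}, which lifts continuous hyperfiniteness from a free action of a quotient $G/N$ whenever the finitely generated subgroups of $N$ act with finite tower dimension. The theorem can be iterated, since it assumes no bound on the dimension of the quotient. In finite tower dimension, the number of times that $x$ and $gx$ get separated can be bounded in terms of $g$ alone. Our construction gives up this uniformity, and Theorem~\ref{T-unbounded} shows that it must: for a certain finitely generated solvable group, no free action admits such a bound.

We fall short of Skau's conjecture itself. The factors are used in an essential way, and we do not know whether every free minimal action of $\Zb\wr\Zb$ on the Cantor set is orbit equivalent to a $\Zb$-action.

Section~\ref{S-notation} fixes terminology, and Section~\ref{S-extension} proves the extension theorem. In Section~\ref{S-absorption} we pass from continuous hyperfiniteness to orbit equivalence by an absorption argument. Section~\ref{S-solvable} contains the applications to solvable groups, and Section~\ref{S-unbounded} the example without uniform bounds.

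\section{Notation and terminology}\label{S-notation}

Groups that act are countable. Unless otherwise stated, actions are continuous and spaces are compact, metrizable, and zero-dimensional.

Let $G\acts X$ be a free action with orbit equivalence relation $E$. A \emph{tower} is a pair $(V,S)$, with $V\subseteq X$ and $S\subseteq G$ finite, whose \emph{levels} $sV$ for $s\in S$ are pairwise disjoint. A \emph{clopen tower decomposition} is a finite family of clopen towers whose levels partition $X$. The action is almost finite if and only if there are clopen tower decompositions with arbitrarily left invariant shapes $S$ (Theorem~10.2 of \cite{Ker}).

The \emph{tower dimension} is at most $d$ if for every finite $F\subseteq G$ there are finitely many clopen towers $(V_i,S_i)$, coloured with $d+1$ colours, with two properties. First, the sets $S_iV_i$ of each colour are pairwise disjoint. Second, every point lies in a level $sV_i$ with $Fs\subseteq S_i$. See Definition~4.3 and Remark~4.4 of \cite{Ker}.

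A \emph{move} is a map $f:X\to X$ of the form $f(x)=c(x)x$ with $c:X\to G$ continuous. We call $c$ its \emph{displacement}; it has finite range. By freeness the set $\{x:f(gx)=f(x)\}$ is clopen for every $g\in G$.

An equivalence relation $R\subseteq E$ is \emph{elementary} if the set $\{g:(x,gx)\in R\}$ is finite and depends in a locally constant way on $x$. Kernels of moves are elementary, as are finite intersections of elementary relations. The classes of an elementary relation are the sets $S_iv$, for $v\in V_i$, of some clopen tower decomposition, and we can refine the bases so that any given clopen set is a union of levels. In particular $R$ has a \emph{selector}, that is, a move sending each class to one of its points.

We write $[A]_R$ for the saturation of $A$, $R|_Y$ for the restriction to $Y$, and $R\vee R'$ for the equivalence relation generated by $R$ and $R'$.

\section{Continuous hyperfiniteness and extensions}\label{S-extension}

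\begin{definition}
A free action $G\acts X$ is \emph{continuously hyperfinite} if there are moves $f_1,f_2,\dots$ such that for all $x\in X$ and $g\in G$ one has $f_m(gx)=f_m(x)$ for all sufficiently large $m$.
\end{definition}

In terms of displacements, the equation reads $c_m(gx)g=c_m(x)$. Thus the property passes to every action of $G$ that admits a continuous equivariant map to $X$.

The next lemma adapts the argument behind the union theorem of \cite{CJMST}, which descends from the orthogonal markers of \cite{GJ}. Each time a tile is needed, we use a new parallel copy of its boundary.

\begin{lemma}\label{L-rounding}
Let $G\acts X$ be a free action and $H$ a subgroup whose action has tower dimension at most $d$. Let $B\subseteq H$ be finite and let $b\in\Nb$. Then there are a finite set $B^+\subseteq H$ and a rule that assigns to each finite sequence of moves $\varphi_1,\dots,\varphi_{m-1}$ a move $\rho_m$ with displacement in $B^+$, such that the following holds. Suppose that, for every $x$, at most $b$ of the moves $\varphi_1,\dots,\varphi_M$ are nonconstant on $B^+x$. Then, for every $x$, at most $d+1$ of the moves $\varphi_1\rho_1,\dots,\varphi_M\rho_M$ are nonconstant on $Bx$.
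\end{lemma}

\begin{proof}
We may assume that $B$ is symmetric and contains $e$. Take towers $(V_i,S_i)$ for the action of $H$ as in the definition of tower dimension, with $F=B^{2b+2}$, and order the colours. Put $\Sigma=\{e\}\cup\bigcup_iS_i$ and $B^+=\Sigma^{-1}B\Sigma$. Write $S_i^{[j]}=\{s\in S_i:B^js\subseteq S_i\}$.

For $v\in V_i$ let $t_m(v)$ be the number of indices $m'<m$ for which $\varphi_{m'}$ is nonconstant on $B^+v$, or $b$ if this number exceeds $b$. The function $t_m$ is continuous. We call $S_i^{[2t_m(v)+2]}v$ an \emph{$m$-tile} with base point $v$, and give it the colour of its tower. The $m$-tiles cover $X$ by the choice of $F$, and those of one colour are pairwise disjoint. Let $\rho_m(x)$ be the base point of the $m$-tile of least colour containing $x$. This is a move with displacement in $\Sigma^{-1}\subseteq B^+$.

Now assume the hypothesis on $\varphi_1,\dots,\varphi_M$, fix $x$, and suppose that $\varphi_m\rho_m$ is nonconstant on $Bx$. Then $\rho_m$ is nonconstant on $Bx$, so some $m$-tile $S_i^{[2t+2]}v$ contains part but not all of $Bx$. It follows that $x=sv$ for some
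\[
s\in S_i^{[2t+1]}\setminus S_i^{[2t+3]}.
\]
Hence $x$ and the colour of the tile determine $i$, $v$, and $t$. Moreover $\rho_m(Bx)\subseteq\Sigma^{-1}Bx\subseteq B^+v$, so $\varphi_m$ is nonconstant on $B^+v$. By the hypothesis we get $t_{m'}(v)>t_m(v)=t$ for all $m'>m$. Each colour therefore accounts for at most one index $m$.
\end{proof}

\begin{theorem}\label{T-extension}
Let $N$ be a normal subgroup of $G$, let $G\acts X$ and $G/N\acts Y$ be free actions, and let $\pi:X\to Y$ be a continuous equivariant map. Suppose that $G/N\acts Y$ is continuously hyperfinite and that every finitely generated subgroup of $N$ acts on $X$ with finite tower dimension. Then $G\acts X$ is continuously hyperfinite.
\end{theorem}

\begin{proof}
Let $q_1,q_2,\dots$ witness the continuous hyperfiniteness of $G/N\acts Y$, and let $P_k$ be the kernel of $q_k$. For $k\leq m$ put $P_{k,m}=P_k\cap\dots\cap P_m$, so that $P_{k,m}\subseteq P_{k+1,m}$ when $k<m$. Choose a selector $s_{k,m}$ for $P_{k,m}$. Since $P_{k,m}\subseteq P_k$, its displacement lies in a finite subset of $G/N$ that does not depend on $m$. Lift this subset bijectively to $D_k\subseteq G$. Lifting the displacement, we obtain a move $T_{k,m}$ on $X$ with $\pi T_{k,m}=s_{k,m}\pi$. On each $N$-orbit it acts by a single element of $D_k$.

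The order of the next choices matters: all of the dimensions are fixed before any tile is chosen. Take finite sets $K_1\subseteq K_2\subseteq\cdots$ with union $G$, and put $\Omega_k=D_k\cdots D_1$. Starting with $N_0=\{e\}$, let $N_k$ be the subgroup generated by
\[
N\cap\Omega_kK_k\Omega_k^{-1}\qquad\text{and}\qquad hN_{k-1}h^{-1}\quad(h\in D_k).
\]
It is a finitely generated subgroup of $N$. Write $d_k$ for the tower dimension of its action, and set $b_k=|D_{k+1}|(d_{k+1}+2)$.

Starting with $B_0^+=W_0=\{e\}$, we recursively define finite sets
\begin{align*}
W_k&=D_kB_{k-1}^+W_{k-1},\\
B_k&=\{e\}\cup(N\cap W_kK_kW_k^{-1})\cup\bigcup_{h\in D_k}hB_{k-1}^+h^{-1},
\end{align*}
and let $B_k^+\subseteq N_k$ be given by Lemma~\ref{L-rounding} for $N_k$, $B_k$, and $b_k$. For this to make sense we need $B_k\subseteq N_k$. By induction $W_k\subseteq D_kN_{k-1}\Omega_{k-1}\subseteq N_k\Omega_k$, and so
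\[
N\cap W_kK_kW_k^{-1}\subseteq N_k(N\cap\Omega_kK_k\Omega_k^{-1})N_k=N_k.
\]
The remaining part of $B_k$ lies in $N_k$ by definition.

We now define moves $\psi_{k,m}$ for $k\leq m$, by recursion on $m$ and, for fixed $m$, by downward recursion on $k$. Let $\psi_{m,m}$ be the identity. For $k<m$ put
\[
\varphi_{k,m}=\psi_{k+1,m}T_{k+1,m},\qquad \psi_{k,m}=\varphi_{k,m}\rho_{k,m},
\]
where $\rho_{k,m}$ is the move that the rule for $N_k$, $B_k$, and $b_k$ assigns to $\varphi_{k,k+1},\dots,\varphi_{k,m-1}$. Finally put $f_m=\psi_{1,m}T_{1,m}$.

We claim that for all $k$ and $x$,
\begin{equation}\label{E-count}
|\{m\geq k:\psi_{k,m}\text{ is nonconstant on }B_kx\}|\leq d_k+2.
\end{equation}
It suffices to count the indices $m\leq M$ for a fixed $M$. We use downward induction on $k$, the case $k=M$ being trivial. On $B_k^+x\subseteq Nx$ the move $T_{k+1,m}$ acts by one element $h\in D_{k+1}$, and $hB_k^+x\subseteq B_{k+1}hx$. So if $\varphi_{k,m}$ is nonconstant on $B_k^+x$, then $\psi_{k+1,m}$ is nonconstant on $B_{k+1}hx$ for some $h\in D_{k+1}$. By the inductive hypothesis this happens for at most $b_k$ indices $m$ with $k<m\leq M$. Lemma~\ref{L-rounding} then leaves at most $d_k+1$ such indices in \eqref{E-count}, to which we add $m=k$. This proves the claim.

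Let $x\in X$ and $g\in G$. Choose $k$ such that $g\in K_k$ and $q_j(\pi(gx))=q_j(\pi(x))$ for all $j\geq k$. For $m\geq k$ we have $f_m=\psi_{k,m}u_m$, where the move
\[
u_m=T_{k,m}\rho_{k-1,m}T_{k-1,m}\cdots\rho_{1,m}T_{1,m}
\]
has displacement in $W_k$. The moves $\rho_{j,m}$ do not change the image under $\pi$, so $\pi u_m=s_{k,m}\cdots s_{1,m}\pi$. Each of these selectors preserves $P_{k,m}$-classes, and $s_{k,m}$ is constant on them. As $\pi(x)$ and $\pi(gx)$ lie in one such class, $\pi(u_m(x))=\pi(u_m(gx))$.

Write $u_m(x)=wx$ and $u_m(gx)=w'gx$ with $w,w'\in W_k$. The element $w'gw^{-1}$ fixes $\pi(wx)$. It thus lies in $N$, by the freeness of $G/N\acts Y$, and hence in $B_k$. Therefore $u_m(x)$ and $u_m(gx)$ both belong to $B_kwx$. By \eqref{E-count}, we have $f_m(gx)=f_m(x)$ for all but at most $|W_k|(d_k+2)$ indices $m\geq k$.
\end{proof}

\begin{remark}\label{R-uniform}
If $N=G$ and $Y$ is a point, then $k$ depends only on $g$. The number of indices $m$ with $f_m(gx)\neq f_m(x)$ is then bounded uniformly in $x$. In general $k$ depends on the last time that $\pi(x)$ and $\pi(gx)$ are separated.
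\end{remark}

\section{Absorption and orbit equivalence}\label{S-absorption}

In this section $G\acts X$ is a free action on the Cantor set with orbit equivalence relation $E$.

A subrelation $R\subseteq E$ is \emph{AF} if it is the union of an increasing sequence of elementary relations $R_n$. It is \emph{minimal} if its classes are dense. In that case, by compactness, each nonempty open set meets every $R_n$-class once $n$ is large, and the sizes of the $R_n$-classes tend uniformly to infinity. We write $M(R)$ for the set of $R$-invariant Borel probability measures. A closed set is \emph{$R$-thin} if it is null for all of them, and \emph{$R$-sparse} if it meets each $R$-class at most once.

The bijective moves with graph in $R$ form a countable locally finite full group whose elements have clopen fixed point sets, and its orbits are the $R$-classes. This is an ample group in the terminology of \cite{MR}. We can therefore use the following results for minimal AF relations. The first two are due to Giordano, Putnam, and Skau (Theorem~2.3 of \cite{GPS95}; see also \cite{MR}). The third is a case of Theorem~3.11 of \cite{MR}, which strengthens a theorem of Krieger.
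\begin{enumerate}
\item[(A)] $R$ is orbit equivalent to a minimal $\Zb$-action.
\item[(B)] If $M(R)=M(R')$, then $R$ and $R'$ are orbit equivalent.
\item[(C)] Every homeomorphism between two closed $R$-sparse sets extends to a homeomorphism of $X$ carrying $R$ onto $R$.
\end{enumerate}

The argument follows the pattern of the absorption theorems in \cite{GPS04,GMPS08,Mat}, but imposes no \'etale condition on the thin set. We begin with a corresponding version of the splitting theorem of \cite{Mat}.

\begin{lemma}\label{L-splitting}
Let $R$ be a minimal AF subrelation and $Y$ a nonempty closed $R$-thin set. Then there is a minimal AF subrelation $R'\subseteq R$ such that $Y$ is $R'$-sparse, $R=R'\vee R|_Y$, and $M(R')=M(R)$.
\end{lemma}

\begin{proof}
Write $R=\bigcup_nR_n$, with $R_0$ the equality relation, and put $U_0=X$. After passing to a subsequence we can find clopen sets $U_1\supseteq U_2\supseteq\cdots$ with intersection $Y$ such that for every $n\geq1$:
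\begin{itemize}
\item[$(*)$] in each $R_{n+1}$-class, the number of points of $U_n$ is positive and is at most the number of $R_n$-classes that miss $U_n$.
\end{itemize}
Indeed, suppose that the $R_n$-classes have size at most $s$. By thinness and Dini's theorem we can choose $U_n$ with $\mu(U_n)<1/(2s)$ for all $\mu\in M(R)$. The function $1_{X\setminus[U_n]_{R_n}}-s1_{U_n}$ then has positive integral for all $\mu\in M(R)$. Its sum over every $R_m$-class is positive for large $m$, since otherwise a weak$^*$ limit of uniform measures on classes would give a contradiction. We take such an $R_m$, all of whose classes meet $U_n$, as the next term.

Call a move $r:X\to U$ \emph{adapted} to $U$ if, for every $j\geq0$ and every $R_j$-class $C$, we have $r(C)\subseteq C$ when $C$ meets $U$, while $r$ is constant on $C$ otherwise. We define a move $\rho_n$ adapted to $U_n$ as follows. It fixes $U_n$ pointwise. For $x\notin U_n$, take the largest $j$ such that $[x]_{R_j}$ misses $U_n$, and send this whole class to one point of $U_n\cap[x]_{R_{j+1}}$. Here $j\leq n$, and by $(*)$ we can arrange that every point of $U_n$ is the image of an entire $R_n$-class. The choices can be made continuously, by making them once for each tower in a fine clopen tower decomposition for $R_{n+1}$.

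Put $r_n=\rho_n\cdots\rho_1$. By induction $r_n$ is adapted to $U_n$. For if $C$ meets $U_n$, then both $r_{n-1}$ and $\rho_n$ map $C$ into itself. If $C$ misses $U_n$, then $r_{n-1}$ is either constant on $C$ or maps $C$ into itself, and $\rho_n$ is constant on $C$.

Let $R'\subseteq R$ be the increasing union of the kernels of the moves $r_n$. Every $R_n$-class meets $U_{n-1}$ and so is mapped into itself by $r_{n-1}$. Hence every fibre of $r_n$ over $U_n$ contains an $R_n$-class, and $R'$ is minimal. Since each $r_n$ fixes $Y$ pointwise, $Y$ is $R'$-sparse.

Let $C$ be an $R_j$-class. As $C$ is finite, $C\cap U_n=C\cap Y$ for large $n$. If this set is nonempty, then every $x\in C$ is $R'$-equivalent to $r_n(x)\in Y$. If it is empty, then $C$ lies in one $R'$-class. Thus $[Y]_{R'}=[Y]_R$, the two relations agree off this set, and $R=R'\vee R|_Y$. Finally, a sparse set is null for every $\mu\in M(R')$, because all $R'$-classes are infinite. So $\mu([Y]_R)=0$, and $\mu\in M(R)$.
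\end{proof}

For nonempty finite sets $A_1,A_2,\dots$, \emph{tail equivalence} on $\prod_nA_n$ is the relation of agreement in all but finitely many coordinates. An \emph{embedding} of one equivalence relation in another is a continuous injection under which two points are equivalent if and only if their images are.

\begin{lemma}\label{L-tail}
Let $R$ be a minimal AF subrelation. Then tail equivalence on $\prod_nA_n$ embeds in $R$ with $R$-thin image.
\end{lemma}

\begin{proof}
Starting with $V_0=X$ and $n_0=0$, we construct integers $n_0<n_1<\cdots$, nonempty clopen sets $V_k$, and elements $h_{k,a}\in G$ for $a\in A_k$ such that:
\begin{enumerate}
\item the sets $h_{k,a}V_k$ for $a\in A_k$ are disjoint subsets of $V_{k-1}$, and $(x,h_{k,a}x)\in R_{n_k}$ for $x\in V_k$,
\item $V_k$ meets each $R_{n_k}$-class at most once, and these classes have size at least $k|A_1|\cdots|A_k|$,
\item each set $h_{1,a_1}\cdots h_{k,a_k}V_k$ has diameter less than $1/k$.
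\end{enumerate}
To do this, pick $z\in V_{k-1}$ and distinct points $h_{k,a}z\in V_{k-1}$ in its $R$-class, take $n_k$ large, and let $V_k$ be a small clopen neighbourhood of $z$.

Send $(a_k)$ to the point in $\bigcap_kh_{1,a_1}\cdots h_{k,a_k}V_k$. This map is continuous and injective. By (i) and (ii), two images are $R_{n_k}$-equivalent exactly when the sequences agree beyond the $k$th coordinate. By (ii), the image has measure at most $1/k$ for all $k$ and all $\mu\in M(R)$.
\end{proof}

\begin{lemma}\label{L-embedding}
If the action is continuously hyperfinite, then $E$ embeds in tail equivalence on some product of finite sets.
\end{lemma}

\begin{proof}
Let $f_n(x)=c_n(x)x$ be the witnessing moves, and let $C_n$ be the range of $c_n$. Choose finite clopen partitions $\cP_n$ such that $g^{-1}P$ has diameter less than $1/n$ for all $P\in\cP_n$ and $g\in\bigcup_{k\leq n}C_nC_k^{-1}$. Let $\theta_0(x)=c_1(x)$. For $n\geq1$, let $\theta_n(x)$ be the pair consisting of $c_{n+1}(x)c_n(x)^{-1}$ and the member of $\cP_n$ containing $f_n(x)$.

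If $xEy$, then $f_n(x)=f_n(y)$ for large $n$, and so $\theta_n(x)=\theta_n(y)$ for large $n$ by freeness. Conversely, suppose that $\theta_n(x)=\theta_n(y)$ for all $n\geq k\geq1$. For each such $n$, one element of $C_nC_k^{-1}$ carries $f_k(x)$ to $f_n(x)$ and $f_k(y)$ to $f_n(y)$. The latter two points lie in one member of $\cP_n$, so $f_k(x)$ and $f_k(y)$ are within distance $1/n$. Thus $f_k(x)=f_k(y)$ and $xEy$. If $k=1$ and also $\theta_0(x)=\theta_0(y)$, then $x=y$.
\end{proof}

\begin{lemma}\label{L-thin}
If the action is minimal and almost finite, then there are a minimal AF subrelation $R$ and a nonempty closed $R$-thin set $Y$ with $E=R\vee E|_Y$.
\end{lemma}

\begin{proof}
Take finite symmetric sets $e\in K_1\subseteq K_2\subseteq\cdots$ with union $G$. We construct increasing elementary relations $R_n$ such that, in each $R_n$-class $C$, the proportion of points $x$ with $K_nx\not\subseteq C$ is less than $1/n$.

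Let $p$ be a selector for $R_{n-1}$, with displacement in a finite symmetric set $D$. Given a clopen tower decomposition $\{(V_i,S_i)\}$, let the $R_n$-classes be the sets $p^{-1}(S_iv)$ for $v\in V_i$. Such a set is contained in $DS_iv$, and it contains $K_nx$ whenever $DK_nx\subseteq S_iv$. It thus has the required property if the shapes are sufficiently invariant.

Put $R=\bigcup_nR_n$. Every $R_n$-class contains a set $K_nx$, so $R$ is minimal by the minimality of the action. The set
\[
Y_k=\{x:K_kx\not\subseteq[x]_R\}=\bigcap_{n\geq k}\{x:K_kx\not\subseteq[x]_{R_n}\}
\]
is closed. It is $R$-thin, since the $n$th set on the right has measure at most $1/n$ for all $\mu\in M(R)$.

Choose clopen neighbourhoods $O_k$ shrinking to a point $x_0$, and moves $\phi_k:X\to O_k$ with graph in $R$. The set $Y=\{x_0\}\cup\bigcup_k\phi_k(Y_k)$ is closed and $R$-thin. If $g\in K_k$ and $(x,gx)\notin R$, then $x$ and $gx$ both lie in $Y_k$, and hence in $[Y]_R$. Therefore $E=R\vee E|_Y$.
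\end{proof}

\begin{theorem}\label{T-oe}
If the action is minimal, almost finite, and continuously hyperfinite, then it is orbit equivalent to a $\Zb$-action.
\end{theorem}

\begin{proof}
Take $R$ and $Y$ from Lemma~\ref{L-thin}. By Lemmas~\ref{L-embedding} and \ref{L-tail}, there is an embedding $j$ of $E|_Y$ in $R$ whose image $Z$ is closed and $R$-thin. Apply Lemma~\ref{L-splitting} to $Y$ and to $Z$, obtaining minimal AF relations $R'$ and $R''$ respectively. Then
\[
E=R'\vee E|_Y,\qquad R=R''\vee R|_Z,\qquad M(R')=M(R'').
\]
By (B) there is a homeomorphism $h$ carrying $R'$ onto $R''$. The closed sets $h(Y)$ and $Z$ are both $R''$-sparse, so by (C) we may assume that $h|_Y=j$. Then $h$ carries $E|_Y$ onto $R|_Z$, and hence $E$ onto $R$. Now apply (A).
\end{proof}

\section{Solvable groups and odometers}\label{S-solvable}

We call a chain $G=M_0\supseteq M_1\supseteq\dots\supseteq M_l=\{e\}$ of normal subgroups \emph{admissible} if every finitely generated subgroup of each quotient $M_{i-1}/M_i$ is virtually polycyclic. Every virtually solvable group has such a chain.

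We use two known facts. Free actions of virtually polycyclic groups on zero-dimensional spaces have finite tower dimension (Theorem~1.3 of \cite{CJMST} with Corollary~5.15 of \cite{Ker}). Free actions of countably infinite elementary amenable groups on such spaces are almost finite (Theorem~A of \cite{KN}).

\begin{theorem}\label{T-chain}
Let $(M_i)_{i=0}^l$ be an admissible chain in an infinite group $G$, and let $G\acts X$ be an action. Suppose that for each $i=1,\dots,l$ there is a continuous equivariant map from $X$ to a free action $G/M_i\acts Z_i$. Then $G\acts X$ is free and continuously hyperfinite. If it is also minimal, then it is orbit equivalent to a $\Zb$-action.
\end{theorem}

\begin{proof}
The group $G/M_i$ acts freely on $Y_i=Z_1\times\dots\times Z_i$. Starting from the one-point space $Y_0$, apply Theorem~\ref{T-extension} successively to the projections $Y_i\to Y_{i-1}$, with kernel $M_{i-1}/M_i$. This shows that $G\acts Y_l$ is continuously hyperfinite, and hence so is $G\acts X$.

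If the action is minimal, then $X$ is a Cantor set, because $G$ is infinite and acts freely. Since $G$ is elementary amenable, Theorem~\ref{T-oe} applies.
\end{proof}

A \emph{free odometer} is the translation action of $G$ on $\varprojlim G/\Gamma_n$, where $(\Gamma_n)$ is a decreasing sequence of finite-index normal subgroups with trivial intersection. The Toeplitz subshifts built over such a sequence are extensions of it \cite{CP}.

Suppose that a virtually solvable group $G$ is a subgroup of a Polish group $K$. Let $G_1\supseteq\dots\supseteq G_l=\{e\}$ be the derived series of a solvable normal subgroup $G_1$ of finite index. Write $L_i$ for the closure of $G_i$ in $K$, and put $M_0=G$ and $M_i=G\cap L_i$. Then $G$ normalizes $L_i$, and $[L_i,L_i]\subseteq L_{i+1}$ by continuity. Thus $M_0/M_1$ is finite, the other quotients $M_i/M_{i+1}$ are abelian, and $(M_i)$ is admissible. Moreover $G/M_i$ acts freely on the coset space $L_i\backslash K$ by $g\cdot L_ik=L_igk$.

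\begin{theorem}\label{T-odometer}
Let $G$ be a countably infinite virtually solvable group. Then every minimal action of $G$ on the Cantor set that factors onto a free odometer is orbit equivalent to a $\Zb$-action.
\end{theorem}

\begin{proof}
Apply the preceding discussion to the profinite group $K=\varprojlim G/\Gamma_n$. The spaces $Z_i=L_i\backslash K$ are compact, metrizable, and zero-dimensional, and they satisfy the hypothesis of Theorem~\ref{T-chain}.
\end{proof}

By Theorem~2.2 of \cite{GPS95}, two of these actions, possibly of different groups, are therefore orbit equivalent if and only if some homeomorphism carries one set of invariant measures onto the other. For odometers the invariant is explicit.

\begin{corollary}
Two free odometers of countably infinite virtually solvable groups are orbit equivalent if and only if the supernatural numbers $\operatorname{lcm}_n[G:\Gamma_n]$ agree.
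\end{corollary}

\begin{proof}
Orbit equivalences preserve invariant measures, and uniquely ergodic minimal $\Zb$-actions on the Cantor set are classified by the set of measures of clopen sets \cite{GPS95}. For an odometer this set consists of the numbers $j/[G:\Gamma_n]$ in $[0,1]$. It determines, and is determined by, the supernatural number.
\end{proof}

The free minimal actions of $G$ on the Cantor set $X$ form a Polish space. A basic neighbourhood is given by prescribing the images of finitely many clopen sets under finitely many group elements.

\begin{corollary}\label{C-generic}
Let $G$ be an infinite finitely generated virtually solvable group that is residually finite. Then the generic free minimal action of $G$ on the Cantor set is orbit equivalent to a $\Zb$-action.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a normal subgroup of finite index. Since $G$ is finitely generated, the actions that factor onto $G/\Gamma$ form an open set. To see that it is dense, take a free minimal action on $X$ and a minimal subset $X'$ of $X\times G/\Gamma$. This is a Cantor set with a free action, and the projection $p:X'\to X$ is onto. Given a finite clopen partition $\cP$ of $X$, choose a homeomorphism $X'\to X$ sending $p^{-1}(P)$ onto $P$ for every $P\in\cP$. If $\cP$ is fine enough, this transports the action on $X'$ into any prescribed neighbourhood of the original action.

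Thus the generic action factors onto $G/\Gamma_n$ for every term of a fixed sequence $(\Gamma_n)$ as above. Normalize these maps to send a chosen point to the identity cosets. By minimality they are then compatible, and they define a factor map onto the odometer. Now apply Theorem~\ref{T-odometer}.
\end{proof}

Finitely generated metabelian groups are residually finite \cite{Hall59}. Finitely generated amenable linear groups are residually finite and virtually solvable, by the theorems of Malcev and Tits. Corollary~\ref{C-generic} thus applies to the infinite groups in both classes.

For a countable group $Q$, consider the space
\[
Z(Q)=\prod_{g\in Q\setminus\{e\}}\{z\in\{0,1,2\}^Q:z(gh)\neq z(h)\text{ for all }h\in Q\}
\]
with the action $(kz)(h)=z(hk)$ in each factor. It is nonempty and compact, and the action is free. Borel graphs of degree at most two have Borel $3$-colourings \cite{KST}. Consequently every free Borel action of $Q$ admits an equivariant Borel map to $Z(Q)$.

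\begin{corollary}\label{C-cover}
Let $G$ be a countably infinite group with an admissible chain. Then every free minimal action $G\acts X$ on the Cantor set is a factor of a free minimal action that is continuously hyperfinite and orbit equivalent to a $\Zb$-action.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T-chain} to a minimal subset of $X\times\prod_{i=1}^lZ(G/M_i)$.
\end{proof}

\begin{corollary}
Let $G$ be a countable virtually solvable subgroup of a Polish group $K$. Then the orbit equivalence relation of the left translation action $G\acts K$ is Borel hyperfinite.
\end{corollary}

\begin{proof}
We may assume that $G$ is infinite. The free Borel actions $G/M_i\acts L_i\backslash K$ yield an equivariant Borel map from $K$ to $\prod_{i=1}^lZ(G/M_i)$. The action on this product is continuously hyperfinite by Theorem~\ref{T-chain}. Pulling back displacements gives finite-to-one Borel maps $f_m:K\to K$ that preserve orbits and eventually identify any two points of an orbit. The orbit relation is then the increasing union of the finite Borel equivalence relations $\bigcap_{m\geq k}\ker f_m$.
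\end{proof}

\begin{problem}
Is every free action of $\Zb\wr\Zb$ on the Cantor set continuously hyperfinite?
\end{problem}

\section{The failure of uniform bounds}\label{S-unbounded}

We show here that the uniform bound of Remark~\ref{R-uniform} does not extend to solvable groups. A partition of a group is \emph{bounded} if there is a finite set containing $gh^{-1}$ whenever $g$ and $h$ lie in the same cell.

The lemma below combines the Gaussian rotation argument of Maurey and Pisier \cite{Pis} with random sampling of generators as in \cite{AR}. The order $\sqrt d$ is familiar from the surface area of periodic tilings of $\Rb^d$ \cite{KORW}.

\begin{lemma}\label{L-gaussian}
For every sufficiently large $d$ there is a set $V\subseteq\Zb^d$ with $|V|\leq d^4$ and the following property. For any $d$ bounded partitions of $\Zb^d$ there are $x\in\Zb^d$ and $v\in V$ such that at least $\sqrt d/6$ of the partitions separate $x$ from $x+v$.
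\end{lemma}

\begin{proof}
Put $T=\lceil\sqrt d\rceil$, $\eps=\pi/(2T)$, $\kappa=\cos\eps$, and $\sigma=d^2$. Let $\xi$ and $\eta$ be independent centred Gaussian vectors in $\Rb^d$ with covariance $\sigma^2I$, and put $\xi_j=\xi\cos(j\eps)+\eta\sin(j\eps)$. The pairs $(\xi_j,\xi_{j+1})$ all have the same law, and $\xi_0$ and $\xi_T$ are independent. Hence, if $f:\Rb^d\to\{\pm1\}$ is measurable and $\Eb f(z+\xi)=0$, then
\begin{equation}\label{E-rotation}
\Eb[1-f(z+\xi_0)f(z+\xi_1)]\geq1/T.
\end{equation}

Let $p$ and $a^2$, with $a>0$, be the centred Gaussian densities with covariances $\sigma^2\kappa^{-1}\sin^2\eps\cdot I$ and $\tfrac12\sigma^2(1+\kappa)I$. Using the identity
\[
|x|^2+|y|^2-2\kappa\langle x,y\rangle=\kappa|x-y|^2+(1-\kappa)(|x|^2+|y|^2),
\]
we find that $(\xi_0,\xi_1)$ has density $\Lambda\,p(y-x)a(x)a(y)$, where
\[
\Lambda=\Big(\frac{1+\kappa}{2\kappa}\Big)^{d/2}\leq e^{\pi^2/16}<2.
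\]
Write $\tau_w\phi=\phi(\cdot+w)$ and $a_z=\tau_{-z}a$, and let $w$ be a random vector with density $p$. Then \eqref{E-rotation} gives, in $L^2(\Rb^d)$,
\begin{equation}\label{E-form}
\Eb[\langle a_z,\tau_wa_z\rangle-\langle fa_z,\tau_w(fa_z)\rangle]\geq\frac1{2T}.
\end{equation}

Next we discretize. Let $b_z$ be obtained by averaging $a_z$ over each cube $x+[0,1)^d$ with $x\in\Zb^d$. Then $\|b_z\|_2\leq1$, and the Poincar\'e inequality on the cube gives $\|a_z-b_z\|_2\leq\|\nabla a\|_2\leq d^{-3/2}$. Put $v=\lfloor w+u\rfloor$, where $u$ is uniform on $[0,1)^d$ and independent of $w$. If $\phi$ is constant on each cube, then $\Eb\langle\phi,\tau_w\phi\rangle=\Eb\langle\phi,\tau_v\phi\rangle$, and the right side can be computed in $\ell^2(\Zb^d)$.

We claim that there are $v_1,\dots,v_n\in\Zb^d$, with $n=d^4$, such that
\begin{equation}\label{E-sample}
\Big\|\frac1n\sum_{j=1}^n\tau_{v_j}-\Eb\tau_v\Big\|\leq\frac2d
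\end{equation}
as operators on $\ell^2(\Zb^d)$. This norm is the supremum over $\theta\in[0,2\pi]^d$ of the modulus of
\[
\Delta(\theta)=\frac1n\sum_je^{i\langle\theta,v_j\rangle}-\Eb e^{i\langle\theta,v\rangle}.
\]
Take the $v_j$ to be independent copies of $v$. Since $\Eb\|v\|_1\leq d^3$, the function $\Delta$ is $3d^3$-Lipschitz for the supremum norm with probability at least $1/2$. For fixed $\theta$, Hoeffding's inequality gives $|\Delta(\theta)|\leq\sqrt2/d$ outside an event of probability $4e^{-d^2/2}$. A union bound over a $d^{-5}$-net with at most $(7d^5)^d$ points proves the claim. Set $V=\{v_1,\dots,v_n\}$.

Now let $\cP_1,\dots,\cP_d$ be bounded partitions of $\Zb^d$, and choose a point in each cell. For $x\in\Rb^d$ let $f_i(x)=1$ if the chosen point in the $\cP_i$-cell of $\lfloor x\rfloor$ has nonnegative $i$th coordinate, and $f_i(x)=-1$ otherwise. The function $z\mapsto\Eb f_i(z+\xi)$ is continuous. By boundedness it is positive on the face $z_i=r$ of a large cube $[-r,r]^d$ and negative on the opposite face. The Poincar\'e--Miranda theorem provides a common zero $z$ of these $d$ functions.

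Combining \eqref{E-form} and \eqref{E-sample}, we obtain for every $i$
\[
\frac1n\sum_{j=1}^n\sum_{x\in\Zb^d}b_z(x)b_z(x+v_j)\big(1-f_i(x)f_i(x+v_j)\big)\geq\frac1{2T}-\frac4{d^{3/2}}-\frac4d\geq\frac1{3\sqrt d}.
\]
The weights $n^{-1}b_z(x)b_z(x+v_j)$ are nonnegative, have sum at most $1$, and do not depend on $i$. Summing over $i$, we find $x$ and $j$ such that $f_i(x)\neq f_i(x+v_j)$ for at least $\sqrt d/6$ indices $i$. For each of these, $\cP_i$ separates $x$ from $x+v_j$.
\end{proof}

The group we use is a variant of Hall's centre-by-metabelian groups \cite{Hall54}.

\begin{theorem}\label{T-unbounded}
There is a solvable group $G$ with a finite generating set $S$ such that, for every free action $G\acts X$ on a nonempty space and every sequence of moves $f_1,f_2,\dots$,
\[
\sup_{x\in X,\,s\in S}|\{m:f_m(sx)\neq f_m(x)\}|=\infty.
\]
\end{theorem}

\begin{proof}
Choose large integers $d_1<d_2<\cdots$ such that $r_k=\lceil d_k^{2/5}\rceil$ satisfies $r_{k+1}\geq3r_k$. Let $V_k\subseteq\Zb^{d_k}$ be the set from Lemma~\ref{L-gaussian} together with the standard basis, and put $C=\bigoplus_k\Zb^{d_k}$. The boxes $J_k=\Zb^{10}\cap(r_k,3r_k]^{10}$ are disjoint, and $|J_k|\geq|V_k|$. So there is a map $c:\Zb^{10}\to C$ that sends each $J_k$ onto $V_k$ and vanishes elsewhere.

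Let $A$ be the free abelian group with basis $(e_j)_{j\in\Zb^{10}}$, and let $\beta:A\times A\to C$ be the bilinear map with $\beta(e_i,e_j)=c(j-i)$. Let $H$ be the set $A\times C$ with multiplication
\[
(\alpha,\gamma)(\alpha',\gamma')=(\alpha+\alpha',\gamma+\gamma'+\beta(\alpha,\alpha')).
\]
This group is nilpotent of class two. Translation of indices defines an action of $\Zb^{10}$ on $H$ that fixes $C$, and we put $G=H\rtimes\Zb^{10}$. Let $S$ consist of $(e_0,0)$, the standard basis of $\Zb^{10}$, and their inverses. For $j\in J_k$ the commutator of $(e_0,0)$ and $(e_j,0)$ is $c(j)-c(-j)=c(j)$. Hence $S$ generates $G$, and every element of $V_k$ has word length at most $4\cdot30r_k+4\leq124r_k$.

Given an action and moves $f_m$, fix $x_0\in X$. The fibres of the map $g\mapsto f_m(gx_0)$ form a bounded partition of $G$, and so they restrict to a bounded partition of $\Zb^{d_k}$. By Lemma~\ref{L-gaussian} there are $g\in\Zb^{d_k}$ and $v\in V_k$ such that $f_m(vgx_0)\neq f_m(gx_0)$ for at least $\sqrt{d_k}/6$ indices $m$. Join $gx_0$ to $vgx_0$ by a path of at most $124r_k$ steps from $S$. The two endpoints of some step are then separated by at least $\sqrt{d_k}/(744r_k)$ of the moves. This number tends to infinity with $k$.
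\end{proof}

By Corollary~\ref{C-cover}, this group nevertheless has free minimal actions on the Cantor set that are continuously hyperfinite and orbit equivalent to $\Zb$-actions. In those actions, each pair $(x,sx)$ is separated only finitely often by a witnessing sequence, but the number of separations is unbounded for every such sequence.

\begin{thebibliography}{99}

\bibitem{AR} N. Alon and Y. Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms} \textbf{5} (1994).

\bibitem{CJKMST} C. Conley, S. Jackson, D. Kerr, A. Marks, B. Seward, and R. Tucker-Drob. F{\o}lner tilings for actions of amenable groups. \emph{Math. Ann.} \textbf{371} (2018).

\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward, and R. Tucker-Drob. Borel asymptotic dimension and hyperfinite equivalence relations. \emph{Duke Math. J.} \textbf{172} (2023), 3175--3226.

\bibitem{CP} M. I. Cortez and S. Petite. $G$-odometers and their almost one-to-one extensions. \emph{J. London Math. Soc.} \textbf{78} (2008).

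\bibitem{Dye} H. A. Dye. On groups of measure preserving transformations I. \emph{Amer. J. Math.} \textbf{81} (1959).

\bibitem{GJ} S. Gao and S. Jackson. Countable abelian group actions and hyperfinite equivalence relations. \emph{Invent. Math.} \textbf{201} (2015).

\bibitem{GMPS08} T. Giordano, H. Matui, I. F. Putnam, and C. F. Skau. The absorption theorem for affable equivalence relations. \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008), 1509--1531.

\bibitem{GMPS10} T. Giordano, H. Matui, I. F. Putnam, and C. F. Skau. Orbit equivalence for Cantor minimal $\Zb^d$-systems. \emph{Invent. Math.} \textbf{179} (2010), 119--158.

\bibitem{GPS95} T. Giordano, I. F. Putnam, and C. F. Skau. Topological orbit equivalence and C$^*$-crossed products. \emph{J. Reine Angew. Math.} \textbf{469} (1995), 51--111.

\bibitem{GPS04} T. Giordano, I. F. Putnam, and C. F. Skau. Affable equivalence relations and orbit structure of Cantor dynamical systems. \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004).

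\bibitem{GL} E. Glasner and C. Liu. Comparison and almost finiteness for actions of amenable groups. arXiv:2609.23702.

\bibitem{GMRS} J. Greb\'ik, A. Marks, V. Rozho\v{n}, and F. Shinko. Borel dimension growth and hyperfiniteness. arXiv:2608.22565.

\bibitem{Hall54} P. Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc.} \textbf{4} (1954).

\bibitem{Hall59} P. Hall. On the finiteness of certain soluble groups. \emph{Proc. London Math. Soc.} \textbf{9} (1959).

\bibitem{IS} S. Iyer and F. Shinko. Asymptotic dimension and hyperfiniteness of generic Cantor actions. Preprint, 2024.

\bibitem{KST} A. S. Kechris, S. Solecki, and S. Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} \textbf{141} (1999).

\bibitem{Ker} D. Kerr. Dimension, comparison, and almost finiteness. \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 3697--3745.

\bibitem{KN} D. Kerr and P. Naryshkin. Elementary amenability and almost finiteness. arXiv:2107.05273.

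\bibitem{KORW} G. Kindler, R. O'Donnell, A. Rao, and A. Wigderson. Spherical cubes and rounding in high dimensions. \emph{Proceedings of FOCS}, 2008.

\bibitem{Mat} H. Matui. An absorption theorem for minimal AF equivalence relations on Cantor sets. \emph{J. Math. Soc. Japan} \textbf{60} (2008).

\bibitem{MR} J. Melleray and S. Robert. From invariant measures to orbit equivalence, via locally finite groups. \emph{Ann. H. Lebesgue} \textbf{6} (2023).

\bibitem{OW} D. S. Ornstein and B. Weiss. Ergodic theory of amenable group actions I: the Rohlin lemma. \emph{Bull. Amer. Math. Soc.} \textbf{2} (1980).

\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{SS} S. Schneider and B. Seward. Locally nilpotent groups and hyperfinite equivalence relations. arXiv:1308.5853.

\bibitem{Sug} F. Sugisaki. On free $\Zb^d$ action of Cantor minimal systems and orbit equivalence. \emph{RIMS K\^oky\^uroku} \textbf{1151} (2000).

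\bibitem{Wei} B. Weiss. Measurable dynamics. \emph{Contemp. Math.} \textbf{26} (1984).

\end{thebibliography}

\end{document}
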